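\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\HL}{\mathrm{HL}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Integral operators into $H^\infty$ via Hilbert's inequality]
{Integral operators mapping into $H^\infty$: a short proof via Hilbert's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pel\'aez, R\"atty\"a and Wu determined the symbols $g$ with non-negative Maclaurin coefficients for which $T_g(f)(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta$ is bounded, or compact, from the Hardy space $H^p$, the Dirichlet-type space $D^p_{p-1}$ or the Hardy--Littlewood space $\HL_p$ into $H^\infty$, where $1<p<\infty$. We give a short, self-contained proof of their theorem, including the norm estimate, based on Hilbert's integral inequality. The proof also shows that their coefficient condition says precisely that $g'\in L^{p'}(0,1)$.
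\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\D$ for the open unit disc and $\Hol$ for the set of functions $f(z)=\sum_{k\ge0}\widehat f(k)z^k$ analytic in $\D$. This note concerns the operator
	$$
	T_g(f)(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\quad z\in\D,
	$$
with symbol $g\in\Hol$. Its action between Hardy spaces with finite exponents is understood through the work of Pommerenke, Aleman, Siskakis and Cima \cite{Pom,AS,AC}. The target space $H^\infty$ is harder to handle. Contreras, Pel\'aez, Pommerenke and R\"atty\"a \cite{CPPR} reduced the boundedness of $T_g:X\to H^\infty$ to a testing condition in the dual of $X$. For $X=H^2$ and symbols with non-negative coefficients they made this condition explicit, and they noted its connection with the Hilbert matrix applied to $g'$. Pel\'aez, R\"atty\"a and Wu \cite{PRW} extended the explicit description to three scales of spaces, which we now recall.

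Let $M_p(r,f)$ be the $L^p$-mean of $f$ over the circle $|z|=r$, so that $M_\infty(r,f)$ is the maximum modulus. The Hardy space $H^p$, $0<p\le\infty$, is defined by the finiteness of $\|f\|_{H^p}=\sup_{r<1}M_p(r,f)$. For $0<p<\infty$, the Dirichlet-type space $D^p_{p-1}$ and the Hardy--Littlewood space $\HL_p$ are defined in the same way by
	\begin{align*}
	\|f\|_{D^p_{p-1}}^p&=|f(0)|^p+\int_\D|f'(z)|^p(1-|z|)^{p-1}\,dA(z),\\
	\|f\|_{\HL_p}^p&=\sum_{k=0}^\infty(k+1)^{p-2}|\widehat f(k)|^p,
	\end{align*}
where $dA=dx\,dy/\pi$. For $p>1$ we put $p'=p/(p-1)$.

\begin{theorem}\label{th:main}
Let $1<p<\infty$ and $X_p\in\{H^p,D^p_{p-1},\HL_p\}$. For $g\in H^\infty$ with non-negative Maclaurin coefficients, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $T_g:X_p\to H^\infty$ is bounded;
\item[\rm(ii)] $T_g:X_p\to H^\infty$ is compact;
\item[\rm(iii)] $\displaystyle S_p(g):=\sum_{k=0}^{\infty}(k+1)^{p'-2}\left(\sum_{n=0}^{\infty}\frac{(n+1)\widehat{g}(n+1)}{n+k+1}\right)^{p'}<\infty$;
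\item[\rm(iv)] $\displaystyle\int_0^1g'(t)^{p'}\,dt<\infty$.
\end{itemize}
Moreover, with constants that depend only on $p$,
	\begin{equation}\label{eq:norm}
	\|T_g\|_{X_p\to H^\infty}^{p'}\asymp S_p(g)\asymp\int_0^1g'(t)^{p'}\,dt.
	\end{equation}
\end{theorem}

Apart from (iv) and the integral in \eqref{eq:norm}, this is \cite[Theorem~1]{PRW}. The proof there combines the testing condition of \cite{CPPR} with descriptions of the duals of the three spaces, which rest on the boundedness of the Riesz and Bergman projections. It further uses a dyadic decomposition of the norm of $D^p_{p-1}$, a multiplier theorem for smooth Ces\`aro polynomials, the Hardy--Littlewood and Littlewood--Paley inclusions between the three spaces, and the equivalence of their norms for series with decreasing coefficients. Compactness is then established case by case. The later extension to Dirichlet spaces with doubling weights \cite[Theorem~3(iii)]{PRW2} uses tools of the same kind.

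Our proof uses none of these results. We pass through (iv), and so work on the interval $(0,1)$, where $g'$ is non-negative and non-decreasing. The interval is linked to the disc by the Hilbert operator
	$$
	\Hi\phi(z)=\int_0^1\frac{\phi(t)}{1-tz}\,dt
	=\sum_{k=0}^\infty\left(\int_0^1t^k\phi(t)\,dt\right)z^k,\quad \phi\in L^1(0,1),\quad z\in\D.
	$$
In Section~\ref{sec:hilbert} we bound the values, the derivative and the coefficients of $\Hi\phi$ by one and the same function of a real variable. It follows that $\Hi$ maps $L^p(0,1)$ into $X_p$, and then that restriction maps $X_p$ into $L^p(0,1)$. The second fact gives boundedness and compactness through H\"older's inequality. The first gives the converse, with $\Hi\big((g')^{p'-1}\big)$, suitably truncated, as a test function. This is done in Section~\ref{sec:main} for all three spaces at once.

Both mapping properties are known. The Hilbert operator on $H^p$ was studied through the above integral by Diamantopoulos and Siskakis \cite{DS}, and the boundedness of $\Hi:L^p(0,1)\to X_p$ is the unweighted case of a result of Merch\'an, Pel\'aez and de la Rosa \cite[Corollary~3]{MPR}, obtained with decomposition norms and weighted Hardy inequalities. The restriction estimate is the Fej\'er--Riesz inequality when $X_p=H^p$, and for the other spaces it follows from \cite[Lemma~4]{GGPS} and \cite[Lemma~6]{MPR}. We prove both directly, so that the proof of Theorem~\ref{th:main} does not depend on these papers. What is offered here is the reduction of the theorem to these two estimates, together with the short route to them.

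The range $0<p\le1$ can also be treated without dual spaces, and there the signs of the coefficients play no role.

\begin{theorem}\label{th:small}
Let $0<p\le1$, $X_p\in\{H^p,D^p_{p-1},\HL_p\}$ and $g\in\Hol$.
\begin{itemize}
\item[\rm(i)] $T_g:X_1\to H^\infty$ is bounded if and only if $g'\in H^\infty$, and $\|T_g\|_{X_1\to H^\infty}\asymp\|g'\|_{H^\infty}$.
\item[\rm(ii)] If $T_g:X_p\to H^\infty$ is bounded and $p<1$, or compact and $p=1$, then $g$ is constant.
\end{itemize}
\end{theorem}

This contains \cite[Theorems~2 and~3]{PRW}, because for non-negative coefficients monotone convergence gives
	$$
	\sup_{k\ge0}\,(k+1)\sum_{n=0}^\infty\frac{(n+1)\widehat g(n+1)}{n+k+1}
	=\sum_{n=0}^\infty(n+1)\widehat g(n+1)=\|g'\|_{H^\infty}.
	$$
Its proof, in Section~\ref{sec:small}, is the standard test on normalized kernels, familiar from the study of $T_g$ between Hardy spaces. It is not needed for Theorem~\ref{th:main}.

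As for notation, $a\lesssim b$ means that $a\le Cb$ with a constant $C$ depending only on $p$, and $a\asymp b$ means that $a\lesssim b\lesssim a$. Infinite values are allowed. The symbol $\|\cdot\|_p$ always stands for the norm of $L^p(0,1)$. For $f\in\Hol$ it refers to the restriction of $f$ to $(0,1)$.

\section{The Hilbert operator and radial integrals}\label{sec:hilbert}

In this section $1<p<\infty$ and $X_p\in\{H^p,D^p_{p-1},\HL_p\}$. To each $\phi\in L^p(0,1)$ we attach the non-increasing function
	$$
	F_\phi(s)=\int_0^1\frac{|\phi(t)|}{s+1-t}\,dt,\quad s>0.
	$$
We begin with Hilbert's integral inequality \cite[Chapter~IX]{HLP} and its classical proof.

\begin{letterlemma}\label{le:hilbert}
$\|F_\phi\|_{L^p(0,\infty)}\lesssim\|\phi\|_p$ for all $\phi\in L^p(0,1)$.
\end{letterlemma}

\begin{proof}
Extend $\phi$ by zero and substitute $1-t=su$ to get $F_\phi(s)=\int_0^\infty\frac{|\phi(1-su)|}{1+u}\,du$. By Minkowski's inequality, $\|F_\phi\|_{L^p(0,\infty)}\le\|\phi\|_p\int_0^\infty\frac{u^{-1/p}}{1+u}\,du$, and the last integral is finite.
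\end{proof}

The function $F_\phi$ controls each of the three norms of $\Hi\phi$.

\begin{lemma}\label{le:extension}
$\|\Hi\phi\|_{X_p}\lesssim\|\phi\|_p$ for all $\phi\in L^p(0,1)$.
\end{lemma}

\begin{proof}
Put $h=\Hi\phi$ and $F=F_\phi$. For $0\le t<1$ and $|z|\le1$ we have
	\begin{equation}\label{eq:triangle}
	1-t\le|1-tz|,\qquad |1-z|\le|1-tz|+(1-t)\le2|1-tz|.
	\end{equation}
Hence $|1-z|+1-t\le3|1-tz|$, and therefore
	\begin{equation}\label{eq:pointwise}
	|h(z)|\le3F(|1-z|),\qquad
	|h'(z)|\le\int_0^1\frac{|\phi(t)|}{|1-tz|^2}\,dt\le\frac{6F(|1-z|)}{|1-z|},\quad z\in\D.
	\end{equation}

For $H^p$, note that \eqref{eq:triangle} gives $|1-re^{i\theta}|\ge\frac12|1-e^{i\theta}|\ge|\theta|/\pi$ when $|\theta|\le\pi$. Thus
	$$
	M_p^p(r,h)\le\frac{3^p}{\pi}\int_0^\pi F(\theta/\pi)^p\,d\theta=3^p\int_0^1F(s)^p\,ds,\quad 0<r<1.
	$$

For $D^p_{p-1}$, we have $|h(0)|\le\|\phi\|_p$. Using $1-|z|\le|1-z|$, \eqref{eq:pointwise} and polar coordinates $z=1-se^{i\theta}$, $|\theta|<\pi/2$, we also get
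	$$
	\int_\D|h'(z)|^p(1-|z|)^{p-1}\,dA(z)\le6^p\int_\D\frac{F(|1-z|)^p}{|1-z|}\,dA(z)\le6^p\int_0^2F(s)^p\,ds.
	$$

For $\HL_p$, let $s\in I_k=\big(\frac1{k+2},\frac1{k+1}\big)$. Since $(k+1)t^k(1-t)\le1-t^{k+1}\le1$, we have $(k+1)t^k(s+1-t)\le2$, and so $(k+1)|\widehat h(k)|\le2F(s)$. As $(k+1)^{-2}\le2|I_k|$, it follows that
	$$
	\|h\|_{\HL_p}^p\le2^{p+1}\sum_{k=0}^\infty\int_{I_k}F(s)^p\,ds=2^{p+1}\int_0^1F(s)^p\,ds.
	$$
In each case Lemma~\ref{le:hilbert} completes the proof.
\end{proof}

The estimate in the opposite direction follows from this one. The link between the inequalities of Hilbert and of Fej\'er and Riesz is classical, see \cite[Chapter~3]{Duren}, and integrating over dilations to reach an area integral is also a known device, see \cite{Zhu}.

\begin{lemma}\label{le:restriction}
$\displaystyle\int_0^1|f(t\xi)|^p\,dt\lesssim\|f\|_{X_p}^p$ for all $f\in X_p$ and $|\xi|=1$.
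\end{lemma}

\begin{proof}
The three norms are rotation invariant, so we may take $\xi=1$. Let first $X_p$ be $\HL_p$ or $H^p$. For $\phi\in L^{p'}(0,1)$, $h=\Hi\phi$ and $0<r<1$, termwise integration gives
	$$
	\int_0^1f(r^2t)\phi(t)\,dt=\sum_{k=0}^\infty\widehat f(k)\widehat h(k)r^{2k}
	=\frac1{2\pi}\int_{-\pi}^{\pi}f(re^{i\theta})h(re^{-i\theta})\,d\theta.
	$$
Apply H\"older's inequality to the sum if $X_p=\HL_p$, noting that $\frac{p-2}{p}+\frac{p'-2}{p'}=0$, and to the last integral if $X_p=H^p$. By Lemma~\ref{le:extension} with exponent $p'$,
	$$
	\left|\int_0^1f(r^2t)\phi(t)\,dt\right|\le\|f\|_{X_p}\|h\|_{X_{p'}}\lesssim\|f\|_{X_p}\|\phi\|_{p'}.
	$$
Taking the supremum over $\|\phi\|_{p'}\le1$ and letting $r\to1^-$, we obtain $\|f\|_p\lesssim\|f\|_{X_p}$.

Now let $f\in D^p_{p-1}$ and put $\psi(t)=(1-t)f'(t)$. The Hardy space case, applied to $z\mapsto f'(rz)$, reads $\int_0^r|f'(t)|^p\,dt\lesssim rM_p^p(r,f')$. Multiply this by $p(1-r)^{p-1}$ and integrate over $0<r<1$. By Fubini's theorem the result is $\|\psi\|_p^p\lesssim\|f\|^p_{D^p_{p-1}}$. Since $(1-x)+(1-t)\le2(1-t)$ for $t\le x$, we have
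	$$
	|f(x)|\le|f(0)|+\int_0^x\frac{|\psi(t)|}{1-t}\,dt\le|f(0)|+2F_\psi(1-x),\quad 0<x<1,
	$$
and Lemma~\ref{le:hilbert} yields $\|f\|_p\lesssim|f(0)|+\|\psi\|_p\lesssim\|f\|_{D^p_{p-1}}$.
\end{proof}

\section{The spaces $H^p$, $\HL_p$ and $D^p_{p-1}$ with $1<p<\infty$}\label{sec:main}

One more observation is needed. If $\phi\in L^1(0,1)$ is non-negative and non-decreasing, then
	\begin{equation}\label{eq:lower}
	\Hi\phi(x)\ge\phi(x)\int_x^1\frac{dt}{1-tx}\ge\phi(x)\,\frac{1-x}{1-x^2}\ge\frac{\phi(x)}2,\quad 0<x<1.
	\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since the coefficients of $g$ are non-negative, $|g'(z)|\le g'(|z|)$ in $\D$, and $g'$ is non-negative and non-decreasing on $(0,1)$. It is integrable there because $g$ is bounded.

\smallskip

(iii)$\Leftrightarrow$(iv). The inner sum in (iii) equals $\int_0^1t^kg'(t)\,dt$, so $S_p(g)=\|\Hi g'\|_{\HL_{p'}}^{p'}$. By \eqref{eq:lower}, Lemma~\ref{le:restriction} and Lemma~\ref{le:extension}, in this order,
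	$$
	\|g'\|_{p'}\le2\|\Hi g'\|_{p'}\lesssim\|\Hi g'\|_{\HL_{p'}}\lesssim\|g'\|_{p'}.
	$$
Thus $S_p(g)\asymp\|g'\|_{p'}^{p'}$.

\smallskip

(iv)$\Rightarrow$(ii). Put $\eta(\rho)=\big(\int_\rho^1g'(t)^{p'}\,dt\big)^{1/p'}$. For $f\in X_p$, $|\xi|=1$ and $0\le\rho\le r<1$, H\"older's inequality and Lemma~\ref{le:restriction} give
	\begin{equation}\label{eq:tail}
	|T_g(f)(r\xi)-T_g(f)(\rho\xi)|\le\int_\rho^1|f(t\xi)|g'(t)\,dt\le C\eta(\rho)\|f\|_{X_p}.
	\end{equation}
The choice $\rho=0$ shows that $\|T_g\|_{X_p\to H^\infty}\lesssim\|g'\|_{p'}$. Now let $\|f_n\|_{X_p}\le1$. The functions $h_n=T_g(f_n)$ are uniformly bounded, so by Montel's theorem we may pass to a subsequence that converges uniformly on compact subsets of $\D$. By \eqref{eq:tail},
	$$
	\|h_n-h_m\|_{H^\infty}\le\max_{|z|\le\rho}|h_n(z)-h_m(z)|+2C\eta(\rho).
	$$
Letting $n,m\to\infty$ and then $\rho\to1^-$, we see that the subsequence is a Cauchy sequence in $H^\infty$. Hence $T_g$ is compact.

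\smallskip

(ii)$\Rightarrow$(i) is trivial.

\smallskip

(i)$\Rightarrow$(iv). For $N\in\N$, let $u=\min\{g',N\}$ on $(0,1)$ and $f=\Hi(u^{p'-1})$. Then $f\ge\frac12u^{p'-1}$ on $(0,1)$ by \eqref{eq:lower}, while $\|f\|_{X_p}\lesssim\|u^{p'-1}\|_p=\|u\|_{p'}^{p'-1}$ by Lemma~\ref{le:extension}. Therefore
	$$
	\frac12\|u\|_{p'}^{p'}\le\int_0^1f(t)g'(t)\,dt=\lim_{x\to1^-}T_g(f)(x)
	\lesssim\|T_g\|_{X_p\to H^\infty}\|u\|_{p'}^{p'-1}.
	$$
As $u$ is bounded, this gives $\|u\|_{p'}\lesssim\|T_g\|_{X_p\to H^\infty}$. Letting $N\to\infty$ we get $\|g'\|_{p'}\lesssim\|T_g\|_{X_p\to H^\infty}$. This proves (iv) and, with the two earlier norm estimates, also \eqref{eq:norm}.
\end{proof}

\section{The spaces $H^p$, $\HL_p$ and $D^p_{p-1}$ with $0<p\le1$}\label{sec:small}

In this section only, we use the classical inequalities of Hardy and Littlewood \cite[Theorem~6.2]{Duren} and of Flett \cite{Flett}:
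	\begin{equation}\label{eq:inclusions}
	\|f\|_{\HL_p}\lesssim\|f\|_{H^p}\lesssim\|f\|_{D^p_{p-1}},\quad f\in\Hol,\quad 0<p\le1.
	\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Termwise integration gives $\int_0^1|f(t\xi)|\,dt\le\|f\|_{\HL_1}$ for $|\xi|=1$. By \eqref{eq:inclusions} it follows that $\|T_g\|_{X_1\to H^\infty}\lesssim\|g'\|_{H^\infty}$.

For the remaining assertions, let $f_a(z)=(1-|a|^2)^{1/p}(1-\overline az)^{-2/p}$, $a\in\D$. The mean of $|1-\overline az|^{-2}$ over $|z|=r$ is $(1-|a|^2r^2)^{-1}$, so \eqref{eq:inclusions} yields
	$$
	\|f_a\|_{X_p}^p\lesssim\|f_a\|_{D^p_{p-1}}^p
	\lesssim1+(1-|a|)\int_0^1\frac{(1-r)^{p-1}}{(1-|a|r)^{p+1}}\,dr=1+\frac1p.
	$$
The Schwarz--Pick inequality $(1-|a|^2)|h'(a)|\le\|h\|_{H^\infty}$, applied to $h=T_g(f_a)$, becomes
	\begin{equation}\label{eq:pick}
	|g'(a)|\le(1-|a|^2)^{\frac1p-1}\|T_g(f_a)\|_{H^\infty},\quad a\in\D.
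	\end{equation}
For $p=1$ this gives $\|g'\|_{H^\infty}\lesssim\|T_g\|_{X_1\to H^\infty}$, which completes (i).

Under either hypothesis of (ii), the right-hand side of \eqref{eq:pick} tends to zero as $|a|\to1^-$. For $p<1$ this is clear. For $p=1$, the functions $T_g(f_a)$ lie in a compact subset of $H^\infty$ and tend to zero pointwise, so they tend to zero in norm. In both cases $g'\equiv0$ by the maximum principle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Aleman and J. A. Cima, \emph{An integral operator on $H^p$ and Hardy's inequality}, J. Anal. Math. \textbf{85} (2001), 157--176.

\bibitem{AS} A. Aleman and A. G. Siskakis, \emph{An integral operator on $H^p$}, Complex Variables Theory Appl. \textbf{28} (1995), 149--158.

\bibitem{CPPR} M. D. Contreras, J. A. Pel\'aez, Ch. Pommerenke and J. R\"atty\"a, \emph{Integral operators mapping into the space of bounded analytic functions}, J. Funct. Anal. \textbf{271} (2016), 2899--2943; arXiv:1604.01214.

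\bibitem{DS} E. Diamantopoulos and A. G. Siskakis, \emph{Composition operators and the Hilbert matrix}, Studia Math. \textbf{140} (2000), 191--198.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{Flett} T. M. Flett, \emph{The dual of an inequality of Hardy and Littlewood and some related inequalities}, J. Math. Anal. Appl. \textbf{38} (1972), 746--765.

\bibitem{GGPS} P. Galanopoulos, D. Girela, J. A. Pel\'aez and A. G. Siskakis, \emph{Generalized Hilbert operators}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 231--258; arXiv:1209.0594.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{MPR} N. Merch\'an, J. A. Pel\'aez and E. de la Rosa, \emph{Hilbert-type operator induced by radial weight on Hardy spaces}, arXiv:2207.14605.

\bibitem{PRW} J. A. Pel\'aez, J. R\"atty\"a and F. Wu, \emph{Integral operators induced by symbols with non-negative Maclaurin coefficients mapping into $H^\infty$}, arXiv:2103.09209.

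\bibitem{PRW2} J. A. Pel\'aez, J. R\"atty\"a and F. Wu, \emph{Volterra-type operators mapping weighted Dirichlet space into $H^\infty$}, arXiv:2211.03351.

\bibitem{Pom} Ch. Pommerenke, \emph{Schlichte Funktionen und analytische Funktionen von beschr\"ankter mittlerer Oszillation}, Comment. Math. Helv. \textbf{52} (1977), 591--602.

\bibitem{Zhu} K. Zhu, \emph{Translating inequalities between Hardy and Bergman spaces}, Amer. Math. Monthly \textbf{111} (2004), 520--525.

\end{thebibliography}

\end{document}
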